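\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Tubular excision and Cartan--Hadamard manifolds]{Tubular excision and eigenvalue comparison in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

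\begin{document}
\begin{abstract}
We determine the dimensions in which the inequalities of Szeg\H{o}--Weinberger and of Brock, for the first nonzero Neumann and Steklov eigenvalues, extend to Cartan--Hadamard manifolds. In every dimension $m\geq3$ they fail by an unbounded factor, even for convex domains. The counterexample is made of two unrolled copies of the complement of a tube in $\R^m$. In dimension three, its rate of divergence is optimal up to a logarithmic factor among manifolds of bounded curvature. In dimension two, both inequalities hold with their sharp constants for domains of arbitrary topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in a complete Riemannian manifold $(X,g)$ of dimension $m\geq2$. Domains are connected, and have smooth boundary unless they are given as coordinate boxes. With $\Delta=\operatorname{div}\nabla$ and $\partial_n$ the outward normal derivative, the Neumann and Steklov problems are
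\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_nu=0&\text{on }\partial\Omega,
\end{cases}
\qquad\text{and}\qquad
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_nu=\sigma u&\text{on }\partial\Omega.
\end{cases}
\]
Their first nonzero eigenvalues are
\begin{equation}\label{eq:var}
\mu_1(\Omega)=\inf_u\frac{\int_\Omega|\nabla u|^2}{\min_{t\in\R}\int_\Omega(u-t)^2},
\qquad
\sigma_1(\Omega)=\inf_u\frac{\int_\Omega|\nabla u|^2}{\min_{t\in\R}\int_{\partial\Omega}(u-t)^2}.
\end{equation}
Among Euclidean domains of given volume, the ball maximizes $\mu_1$ by the theorem of Szeg\H{o} and Weinberger \cite{Sz,Wb}, and it maximizes $\sigma_1$ by the theorem of Brock \cite{Bro}. Both statements also hold in hyperbolic space \cite{AB,BS}.

Suppose now that $X$ is a Cartan--Hadamard manifold: it is complete and simply connected, with sectional curvature $K\leq\kappa$ for some constant $\kappa\leq0$. Let $\Omega^*$ be a ball of volume $|\Omega|$ in the simply connected space of constant curvature $\kappa$. The comparison problem asks whether
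\begin{equation}\label{eq:problem}
\mu_1(\Omega)\leq\mu_1(\Omega^*)\qquad\text{and}\qquad\sigma_1(\Omega)\leq\sigma_1(\Omega^*).
\end{equation}
These are the Neumann and Steklov counterparts of the Faber--Krahn inequality predicted by the Cartan--Hadamard conjecture. They were proved for simply connected domains in surfaces by Bandle \cite{Ba}, Chavel \cite{Ch} and Escobar \cite{Es}. To our knowledge the general case has remained open. This paper settles it in all dimensions: \eqref{eq:problem} is true for $m=2$, and for $m\geq3$ it is false even up to a multiplicative constant.

\subsection{Tubular excision and the comparison problem}
Brisson \cite{Bri} showed that removing a tube of radius $\eps$ around a closed connected submanifold of codimension two and positive dimension in a closed manifold produces a Steklov gap of size $1/(\eps|\log\eps|)$. The reason is that boundary values which vary along the submanifold are expensive to extend. A similar mechanism appears twice in our main result, along two transverse directions. We write $A\asymp B$ when $A/B$ lies between two positive constants independent of the parameter $L$.

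\begin{theorem}\label{thm:main}
For each $m\geq3$ there is an $m$-dimensional Cartan--Hadamard manifold $X$ of bounded curvature, containing smooth bounded convex domains $\Omega_L$, $L\geq4$, such that
\[
|\Omega_L|\asymp L^{m+1},\qquad|\partial\Omega_L|\asymp L^m,\qquad
\mu_1(\Omega_L)\asymp\frac1{L^2\log L},\qquad\sigma_1(\Omega_L)\asymp\frac1{L\log L}.
\]
\end{theorem}

On a surface, a submanifold of codimension two is a point and the construction is not available. In fact the opposite conclusion holds.

\begin{theorem}\label{thm:surface}
Let $X$ be a Cartan--Hadamard surface with $K\leq\kappa\leq0$. Then both inequalities in \eqref{eq:problem} hold for every bounded domain $\Omega\subset X$. Equality in either of them forces $\Omega$ to be isometric to $\Omega^*$.
\end{theorem}

\begin{remark}
The substance of Theorem \ref{thm:surface} is the Neumann inequality for domains with holes. The Steklov inequality requires only a small change to the arguments of \cite{Ws,Es}.
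\end{remark}

\subsection{Application to isoperimetric problems}
On Euclidean domains, $\sigma_1$ is also bounded under the normalizations which involve the perimeter \cite{CEG}, and the ball is the best convex domain of given perimeter \cite{BFNT}. No bound of this kind follows from nonpositive curvature.

\begin{corollary}\label{cor:normalized}
For the domains of Theorem \ref{thm:main}, each of the quantities
\[
\mu_1|\Omega_L|^{2/m},\qquad\sigma_1|\Omega_L|^{1/m},\qquad\sigma_1|\partial\Omega_L|^{1/(m-1)},\qquad
\sigma_1\frac{|\partial\Omega_L|}{|\Omega_L|^{(m-2)/m}}
\]
tends to infinity with $L$.
\end{corollary}

\begin{proof}
After multiplication by $\log L$, they are comparable to $L^{2/m}$, $L^{1/m}$, $L^{1/(m-1)}$ and $L^{2/m}$ respectively.
\end{proof}

Negative curvature does not help, and neither does a restriction on the volume.

\begin{corollary}\label{cor:negative}
Let $m\geq3$, $\kappa\leq0$ and $V,\Lambda>0$. There is a smooth strictly convex domain $\Omega$ in an $m$-dimensional Cartan--Hadamard manifold with $K\leq\kappa$ such that $|\Omega|=V$, $\mu_1(\Omega)>\Lambda$ and $\sigma_1(\Omega)>\Lambda$. The same is true with $|\partial\Omega|=V$ in place of $|\Omega|=V$.
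\end{corollary}

\subsubsection{The optimal exponent in dimension three}
In $\R^3$, the products $\mu_1|\Omega|$ and $\sigma_1|\partial\Omega|$ are at most $C|\Omega|^{1/3}$. In Theorem \ref{thm:main} with $m=3$, both are comparable to $|\Omega|^{1/2}/\log|\Omega|$. The next result shows that $1/2$ is the correct exponent.

\begin{theorem}\label{thm:upper}
Let $X$ be a three-dimensional Cartan--Hadamard manifold of bounded curvature. There is a constant $C=C(X)$ such that every bounded domain $\Omega\subset X$ with $|\Omega|\geq2$ satisfies
\[
\max\big\{\mu_1(\Omega)|\Omega|,\ \sigma_1(\Omega)|\partial\Omega|\big\}\leq C|\Omega|^{1/2}\log^2|\Omega|.
\]
\end{theorem}

\begin{remark}
We do not know the optimal power of the logarithm. For $m\geq4$, the eigenvalue $\mu_1$ need not decay like any power of the volume. See Example \ref{ex:four}.
\end{remark}

\subsection{Discussion and earlier work}
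The closest results in higher dimension are those of Wang \cite{Wa} for $\mu_1$ and of Li, Wang and Wu \cite{LWW} for $\sigma_1$. They prove \eqref{eq:problem} up to a factor which depends on a lower bound for the Ricci curvature and on the diameter of $\Omega$. By Corollary \ref{cor:normalized}, the diameter cannot be removed from that factor. Under a lower Ricci bound, Colbois and Maerten \cite{CM} proved an estimate of the form $\mu_1\leq A+B|\Omega|^{-2/m}$. Theorem \ref{thm:upper} replaces the constant term by one that decays at the optimal power rate. We refer to \cite[Section 4]{CGGS} for upper bounds on Steklov eigenvalues and the open questions around them, and to \cite{Vi,GW} for recent progress in Euclidean and hyperbolic spaces.

For $m\geq4$ there is another source of large normalized eigenvalues. The group $\mathrm{Sol}$ embeds in $\Hy^2\times\Hy^2$ and has almost linear Poincar\'e profiles, as shown by Hume, Mackay and Tessera \cite{HMT}. Example \ref{ex:four} is a continuous version of this known phenomenon. Theorem \ref{thm:upper} shows that it does not occur in dimension three.

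Each half of our manifold resembles the model of an excised tube in \cite{Bri}, and Lemma \ref{lem:mixed} resembles the logarithmic estimate for its mixed Steklov--Neumann problem. Our estimate is uniform when the tube is unrolled. The way the two pieces are glued is familiar from nonpositively curved graph manifolds \cite{Gr}. The proof of Theorem \ref{thm:upper} adapts the duality between flows and metrics used by Biswal, Lee and Rao \cite{BLR} for planar graphs, and the ball growing procedure of Leighton and Rao \cite{LR}. The proof of Theorem \ref{thm:surface} combines Szeg\H{o}'s conformal transplantation with Weinberger's mass displacement. The two become compatible on the discs which solve a free boundary problem of Beurling \cite{Be,BKRW}.

\subsection{Plan of the paper}
Section \ref{sec:geometry} constructs the manifold $X$ and reduces Theorem \ref{thm:main} to a statement about boxes. Section \ref{sec:mixed} treats a mixed problem on one half of a box. The two halves are combined in Section \ref{sec:main}, which proves Theorem \ref{thm:main} and Corollary \ref{cor:negative}. Theorems \ref{thm:upper} and \ref{thm:surface} are proved in Sections \ref{sec:three} and \ref{sec:surface}.

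\section{Unrolled tubes and quasi-isometry}\label{sec:geometry}

Fix a smooth convex function $a:\R\to[1,\infty)$ with $a(r)=1$ for $r\leq0$ and $a(r)=r$ for $r\geq2$. It can be obtained by convolving $\max\{1,r\}$ with an even mollifier supported in $[-1,1]$. Let $X$ be $\R^m$, with coordinates $(r,x,y,z)\in\R^3\times\R^{m-3}$, origin $o$ and metric
\begin{equation}\label{eq:metric}
g=dr^2+a(r)^2dx^2+a(-r)^2dy^2+|dz|^2.
\end{equation}
The region $\{r\geq2\}$ is the universal cover of the complement of a tube around $\R^{m-2}$ in Euclidean space. The angle is $x$, and $(y,z)$ are coordinates along the axis. The region $\{r\leq-2\}$ is a second copy, in which $x$ and $y$ have exchanged roles. For $L\geq4$, consider the box $Q_L=(-L,L)^m$. Until the end of Section \ref{sec:main}, the letter $C$ denotes constants independent of $L$.

\begin{proposition}\label{prop:geometry}
The manifold $X$ is a Cartan--Hadamard manifold of bounded curvature. The $2m$ coordinate half-spaces which define $Q_L$ are convex. Moreover $Q_L\subset B(o,CL)$, $|Q_L|\asymp L^{m+1}$ and $|\partial Q_L|\asymp L^m$.
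\end{proposition}

\begin{proof}
The metric is complete because it dominates the Euclidean one. For a metric $dr^2+\sum f_i(r)^2dx_i^2$, the curvature operator is diagonal in the basis of coordinate bivectors, with entries $-f_i''/f_i$ and $-f_i'f_j'/(f_if_j)$, $i\neq j$. In our case the former are nonpositive and vanish for $|r|\geq2$. The latter vanish identically, since $a'(r)a'(-r)=0$.

Each level set of $x$, $y$ or $z_i$ is the fixed set of an isometric reflection. It is therefore totally geodesic and bounds two convex half-spaces. On $\{r\geq0\}$ we have $\Hess r=aa'dx^2\geq0$. Hence $\max\{r,0\}^2$ is a convex function and $\{r\leq L\}$ is convex. The isometry
\begin{equation}\label{eq:flip}
(r,x,y,z)\mapsto(-r,y,x,z)
\end{equation}
gives the same conclusion for $\{r\geq-L\}$.

Every point of $Q_L$ is within distance $L$ of the Euclidean cube $Q_L\cap\{r=0\}$, so $Q_L\subset B(o,CL)$. The volume density is $a(|r|)$, which gives $|Q_L|\asymp L^{m+1}$. The faces $r=\pm L$ have area $L(2L)^{m-1}$, and the area density on the other faces is at most $L$.
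\end{proof}

Two metrics are quasi-isometric with constant $A\geq1$ if $A^{-1}g_1\leq g_2\leq Ag_1$. In that case the volume, the boundary area and, by \eqref{eq:var}, the eigenvalues $\mu_1$ and $\sigma_1$ of a domain change by a factor of at most $A^{m+1}$. A similar comparison allows us to round off the corners of the box.

\begin{lemma}\label{lem:round}
For fixed $L$, there are smooth convex domains $Q^\delta$ which decrease to $\overline{Q_L}$ as $\delta\to0$, and whose volume, boundary area, $\mu_1$ and $\sigma_1$ converge to those of $Q_L$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_{2m}$ be the closed half-spaces which define the box. Let $\chi\geq0$ be a smooth convex function which vanishes exactly on $(-\infty,0]$. The function $F=\sum_i\chi(d(\cdot,H_i))$ is smooth and convex, and its zero set is $\overline{Q_L}$. Thus $Q^\delta=\{F<\delta\}$ is a smooth bounded convex domain.

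In geodesic polar coordinates about $o$, write $Q^\delta=\{t<\rho_\delta(\theta)\}$ and $Q_L=\{t<\rho_0(\theta)\}$. For $\delta\leq1$, these convex domains lie between two fixed balls centred at $o$. The angle between their outward normal and the radial direction therefore stays away from $\pi/2$, so the functions $\rho_\delta$ are uniformly Lipschitz. Near an interior point of a face and for small $\delta$, the boundary $\partial Q^\delta$ is equidistant from that face. Hence $\rho_\delta\to\rho_0$ uniformly and $d\rho_\delta\to d\rho_0$ almost everywhere.

Pull back to $Q_L$ by the radial dilation of ratio $\rho_\delta/\rho_0$. The resulting metrics are uniformly quasi-isometric to $g$ and converge to it almost everywhere. The same holds for the boundary densities. Dominated convergence gives the convergence of volume and area, and the upper semicontinuity of both infima in \eqref{eq:var}. For lower semicontinuity, take a weak $H^1$ limit of normalized eigenfunctions and use the compactness of the maps from $H^1(Q_L)$ to $L^2(Q_L)$ and to $L^2(\partial Q_L)$.
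\end{proof}

\section{A mixed Steklov problem}\label{sec:mixed}

The cube $\Sigma=(-L,L)^{m-1}$, placed at $r=0$, cuts $Q_L$ into the two halves $A^\pm=Q_L\cap\{\pm r>0\}$. Let $\|\cdot\|$ be the norm of $L^2(\Sigma,dx\,dy\,dz)$. Let $P_+$ be the operator of averaging in $(y,z)$, and $P_-$ that of averaging in $(x,z)$. Both are orthogonal projections. For $u\in C^\infty(\overline{Q_L})$, write
\[
u(r)=u(r,\cdot)\in L^2(\Sigma),\qquad\E_\pm=\int_{A^\pm}|\nabla u|^2,\qquad\E=\E_++\E_-.
\]

\begin{lemma}\label{lem:mixed}
For every $r\in[0,L]$,
\begin{align}
\|u(\pm r)-u(0)\|^2&\leq C\,\E_\pm\log L,\label{eq:radial}\\
\|(1-P_\pm)u(0)\|^2&\leq C\,\E_\pm\log L.\label{eq:axial}
\end{align}
\end{lemma}

\begin{proof}
By the symmetry \eqref{eq:flip}, it suffices to treat $A^+$. Discarding the angular derivative gives
\[
\E_+\geq\int_0^L\Big(\|\partial_ru(r)\|^2+\|\nabla_{y,z}u(r)\|^2\Big)a(r)\,dr.
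\]
By the Cauchy--Schwarz inequality,
\[
\|u(r)-u(0)\|^2\leq\int_0^L\frac{dt}{a(t)}\int_0^L\|\partial_ru(t)\|^2a(t)\,dt\leq C\,\E_+\log L.
\]
This is \eqref{eq:radial}. Combining it with the Poincar\'e inequality in the variables $(y,z)$, we get
\[
\|(1-P_+)u(0)\|^2\leq2\|(1-P_+)u(r)\|^2+2\|u(r)-u(0)\|^2\leq CL^2\|\nabla_{y,z}u(r)\|^2+C\,\E_+\log L.
\]
Average this over $[0,L]$ with respect to $a(r)\,dr$. Since $\int_0^La\asymp L^2$, we obtain \eqref{eq:axial}.
\end{proof}

\begin{remark}
Consider the problem on $A^+$ with the Steklov condition on $\Sigma$ and the Neumann condition elsewhere, and multiply all lengths by $\eps=1/L$. Then \eqref{eq:axial} bounds from below, by $1/(C\eps|\log\eps|)$, the eigenvalue of every mode with zero mean along the axis of the tube. This is the rate found in \cite{Bri}. The modes which depend only on the angle $x$ are not controlled by $A^+$. They are controlled by $A^-$, where $x$ is an axial variable.
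\end{remark}

\begin{lemma}\label{lem:trace}
Let $S$ be a face of $Q_L$ other than $\{r=\pm L\}$. Then
\[
\int_Su^2\leq\frac2L\int_{Q_L}u^2+2L\,\E.
\]
\end{lemma}

\begin{proof}
The coordinate lines orthogonal to $S$ have length at least $2L$. Parametrize one of them by arclength $t$, starting from $S$. Along this line,
\[
u^2|_{t=0}\leq\frac2L\int_0^Lu^2\,dt+2L\int_0^L(\partial_tu)^2\,dt.
\]
The coefficients of $g$ are constant along these lines, so the volume element is the product of $dt$ and the area element of $S$. Integration over $S$ gives the result.
\end{proof}

\section{Large eigenvalues in Cartan--Hadamard manifolds}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\Omega_L=Q^\delta$ with $\delta=\delta(L)$ small. By Proposition \ref{prop:geometry} and Lemma \ref{lem:round}, it suffices to estimate the eigenvalues of $Q_L$.

Let $u\in C^\infty(\overline{Q_L})$. After subtracting a constant, we may assume that $u(0)$ has mean zero on $\Sigma$. This means that $P_+P_-u(0)=0$, so that
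\[
u(0)=(1-P_+)u(0)+P_+(1-P_-)u(0).
\]
Inequality \eqref{eq:axial} gives $\|u(0)\|^2\leq C\,\E\log L$, and then \eqref{eq:radial} gives
\begin{equation}\label{eq:slices}
\|u(r)\|^2\leq C\,\E\log L\qquad\text{for all }r\in[-L,L].
\end{equation}
Integrating against $a(|r|)\,dr$, we find
\[
\int_{Q_L}u^2\leq C\,\E L^2\log L.
\]
On the faces $r=\pm L$, the integral of $u^2$ is $L\|u(\pm L)\|^2$. Using \eqref{eq:slices} for these two faces and Lemma \ref{lem:trace} for the others, we obtain
\[
\int_{\partial Q_L}u^2\leq C\,\E L\log L.
\]
The lower bounds for $\mu_1$ and $\sigma_1$ now follow from \eqref{eq:var}.

For the upper bounds, take $u=\int_0^rdt/a(|t|)$. This function is odd under \eqref{eq:flip}, so it has mean zero on $Q_L$ and on $\partial Q_L$. It satisfies $|u|\asymp\log L$ for $L/2\leq|r|\leq L$. Hence
\[
\E\asymp L^{m-1}\log L,\qquad\int_{Q_L}u^2\asymp L^{m+1}\log^2L,\qquad\int_{\partial Q_L}u^2\asymp L^m\log^2L,
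\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:negative}]
By scaling, it suffices to treat $\kappa=-1$. Let $\rho=d(o,\cdot)$, and choose $C_1$ with $\Omega_L\subset B(o,C_1L)$ for all $L$. For $R\geq2C_1L$, equip the ball $B(o,R)$ with the complete metric
\[
\tilde g=w^{-2}g,\qquad w=\frac{R^2-\rho^2}{2R}.
\]
The Hessian comparison theorem gives $\Hess w\leq-g/R$. For a plane with $g$-orthonormal basis $e_1,e_2$, it follows that
\[
\tilde K=w^2K+w\big(\Hess w(e_1,e_1)+\Hess w(e_2,e_2)\big)-|\nabla w|^2\leq-\frac{2w}R-\frac{\rho^2}{R^2}=-1.
\]
A principal curvature $k\geq0$ of $\partial\Omega_L$ becomes $wk-\partial_nw$. This is positive because $\partial_n\rho>0$. Thus $\Omega_L$ is strictly convex for $\tilde g$.

On $\Omega_L$ we have $3R/8\leq w\leq R/2$, so $\tilde g$ is quasi-isometric to $R^{-2}g$ with a universal constant. Therefore
\[
|\Omega_L|_{\tilde g}\asymp\frac{L^{m+1}}{R^m},\qquad|\partial\Omega_L|_{\tilde g}\asymp\frac{L^m}{R^{m-1}},\qquad
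\mu_1(\Omega_L,\tilde g)\asymp\frac{R^2}{L^2\log L},\qquad\sigma_1(\Omega_L,\tilde g)\asymp\frac R{L\log L},
\]
uniformly in $R$. The first two quantities are continuous in $R$, are comparable to $L$ when $R=2C_1L$, and tend to zero as $R\to\infty$. For large $L$ we can thus choose $R$ so that either one of them equals $V$. Then $R\asymp L^{1+1/m}$ or $R\asymp L^{1+1/(m-1)}$, and in both cases the two eigenvalues tend to infinity with $L$.
\end{proof}

\section{The upper bound in dimension three}\label{sec:three}

In this section $X$ is any three-dimensional Cartan--Hadamard manifold of bounded curvature. Balls are closed, and constants depend only on $X$. We use three known results.
\begin{enumerate}
\item[(a)] The Nagata dimension of $X$ is three \cite{JL}. By \cite[Proposition 2.5]{LS}, there is then a constant $c_0$ such that, for each $t>0$, the manifold $X$ is covered by four families of sets of diameter at most $c_0t$, and distinct sets of the same family are at distance at least $t$. We may take these sets to be closed.
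\item[(b)] For any continuous map from the complete graph on five vertices to $\s^2$, there are two edges without a common vertex whose images intersect. This is the van Kampen--Flores theorem \cite[Section 5.1]{Ma}.
\item[(c)] Let $\mathcal W$ be compact and convex, and let $\mathcal R$ be convex. If $\Pi:\mathcal W\times\mathcal R\to\R$ is affine in each variable and continuous in the first, then $\max_{\mathcal W}\inf_{\mathcal R}\Pi=\inf_{\mathcal R}\max_{\mathcal W}\Pi$ \cite{Fan}.
\end{enumerate}

Fix $o\in X$ and $T\geq2$. Let $\gamma$ be a path of length at most $T$ which starts in $B(o,T)$, and let $\Cone(\gamma)$ be the union of the geodesic segments from $o$ to the points of $\gamma$. By convexity of the distance, this cone lies within distance $1$ of at most $T+1$ of these segments, each of length at most $2T$. Its $2$-neighbourhood is thus covered by $CT^2$ balls of radius $4$. Since the curvature is bounded, the function
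\[
\psi_\gamma=\min\big\{1,\ \max\{0,\,2-d(\cdot,\Cone(\gamma))\}\big\}
\]
satisfies $\int_X\psi_\gamma\leq C_0T^2$ for some constant $C_0$.

Let $\mathcal W$ be the set of $1$-Lipschitz functions $\psi:X\to[0,1]$ which vanish outside $B(o,3T)$ and satisfy $\int_X\psi\leq C_0T^2$. It is convex, it is compact in the uniform norm, and it contains every $\psi_\gamma$. For $\psi\in\mathcal W$, let $d_\psi$ be the distance defined by the length element $(\psi+1/T)\,ds$.

\begin{lemma}\label{lem:spread}
For every probability measure $\nu$ on $B(o,T)$, there is $\psi\in\mathcal W$ such that
\[
30\iint\min\{d_\psi,1\}\,d\nu\,d\nu+10\,(\nu\otimes\nu)\{d\leq1\}\geq1.
\]
\end{lemma}

\begin{proof}
The left side is upper semicontinuous in $(\psi,\nu)$, and $\mathcal W$ is compact. We may therefore assume that $\nu$ has finite support.

A \emph{route} from $p$ to $q$ is either a path of length at most $T$ from $p$ to $q$, or the symbol $*$. The cost of a path $\gamma$ is $\int_\gamma(\psi+1/T)\,ds$, and the cost of $*$ is $1$. A \emph{routing} assigns to each ordered pair of points of the support a finitely supported probability measure on the routes between them. Routings form a convex set $\mathcal R$. Each routing defines a random route $\gamma$, whose endpoints are drawn from $\nu\otimes\nu$. Let $\Pi$ be its expected cost. A path longer than $T$ would cost more than $1$, so
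\[
\inf_{\mathcal R}\Pi(\psi,\cdot)=\iint\min\{d_\psi,1\}\,d\nu\,d\nu.
\]
Write $\beta=(\nu\otimes\nu)\{d\leq1\}$. By (c), it suffices to find, for each routing, some $\psi\in\mathcal W$ with $30\Pi+10\beta\geq1$.

Take $\psi=\mathbb E\psi_\gamma$, with the convention $\psi_*=0$. Let $\gamma'$ be an independent copy of $\gamma$. Let $\alpha$ be the probability that both are paths, that $\gamma'$ has length at least $1$, and that $\gamma'$ meets $\Cone(\gamma)$. On this event $\int_{\gamma'}\psi_\gamma\,ds\geq1$. Consequently
\[
\Pi\geq\mathbb P(\gamma=*)+\alpha.
\]

Now draw five independent points $p_1,\dots,p_5$ from $\nu$. For each $i<j$, draw independently a route from $p_i$ to $p_j$. Suppose that the ten routes are paths and that the points are at mutual distance greater than $1$. We claim that there are two disjoint pairs of indices such that one of the two paths meets the cone over the other. This is clear if some path contains $o$. Otherwise, project the paths radially to the unit sphere of $T_oX$ and apply (b). Two paths with disjoint pairs of indices then meet the same ray from $o$, and the nearer intersection point lies in the cone over the other path.

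There are $30$ ordered choices of two disjoint pairs, and for each of them the two routes are independent copies of $\gamma$. Hence $1\leq10\,\mathbb P(\gamma=*)+10\beta+30\alpha\leq30\Pi+10\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\nu_0$ be the normalized volume measure of $\Omega$ or the normalized area measure of $\partial\Omega$. Set
\[
\delta=\frac1{240},\qquad T=\max\{|\Omega|^{1/4},16/\delta\}.
\]
By \eqref{eq:var}, it suffices to find a Lipschitz function $u$ such that
\begin{equation}\label{eq:goal}
\nu_0\{u=0\}\geq\frac1C,\qquad\nu_0\{u=1\}\geq\frac1C,\qquad
\int_\Omega|\nabla u|^2\leq C\Big(\frac{|\Omega|}{T^2}+T^2\Big)\log^2T.
\end{equation}

\textbf{Step 1: small scales.}
There is a constant $N_0$ such that, for $t\leq1$, every ball of radius $2t$ is covered by $N_0$ balls of radius $t/2$. Let $\eta=\min\{1/(2N_0),\delta\}$. Suppose that some unit ball has mass at least $\eta$, and let $B(p,t)$ be a ball of least radius with mass at least $\eta$. We have $t>0$, since $\nu_0$ has no atoms. Then $\nu_0(B(p,2t))\leq1/2$. The piecewise linear radial cutoff between these two balls has energy at most $Ct$, so it satisfies \eqref{eq:goal}. From now on we assume that all unit balls have mass less than $\eta$.

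\textbf{Step 2: large scales.}
We will use the following observation twice. If countably many disjoint sets have total mass at least $1/4$, and each has mass less than $1/12$, then they can be split into two groups of mass at least $1/12$.

Apply (a) with $t=\delta T/(16c_0)$. One of the four families has mass at least $1/4$. If all its members have mass less than $1/12$, we obtain two sets $A$ and $A'$ of mass at least $1/12$ at distance at least $t$. Then $u=\min\{1,d(\cdot,A)/t\}$ satisfies \eqref{eq:goal}.

Otherwise some ball $B(o,\delta T/16)$ has mass at least $1/12$. Let $\nu$ be the normalized restriction of $\nu_0$ to this ball. Unit balls have $\nu$-mass at most $12\eta\leq1/20$. Lemma \ref{lem:spread} thus provides $\psi\in\mathcal W$ with
\begin{equation}\label{eq:spread}
\iint\min\{d_\psi,1\}\,d\nu\,d\nu\geq\frac1{60}.
\end{equation}

\textbf{Step 3: two separated sets.}
We claim that there are sets $A$ and $A'$ of $\nu$-mass at least $\delta$ such that $d_\psi(A,A')\geq h$, for some $h\geq1/(C\log T)$. This will finish the proof. Indeed, $u=\min\{1,d_\psi(\cdot,A)/h\}$ satisfies $|\nabla u|\leq(\psi+1/T)/h$, and $\int_X\psi^2\leq C_0T^2$, so \eqref{eq:goal} holds.

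Let $B_\psi$ denote balls for $d_\psi$. If $B_\psi(p,\delta)$ has mass $b$, then \eqref{eq:spread} gives $1/60\leq2\delta+2(1-b)$, that is, $1-b\geq\delta$. The claim follows at once if some ball $B_\psi(p,\delta/2)$ has mass at least $1/12$. Assume that there is no such ball.

Let $Z$ consist of $o$ and a maximal subset of $\{\psi\geq1/T\}$ which is $1/T$-separated for $d$. The open balls of radius $1/(2T)$ about the points of this subset are disjoint, and each contributes at least $T^{-4}/C$ to $\int\psi$. Hence $Z$ has $N\leq CT^6$ points. Starting from a point in the support of $\nu$, follow the geodesic towards $o$ until it reaches $o$ or the set $\{\psi\geq1/T\}$, and then move to a nearest point of $Z$. This path has $d_\psi$-length at most $\delta/8+2/T\leq\delta/4$. The balls $B_\psi(p,\delta/4)$ with $p\in Z$ therefore cover the support.

Set $k=\lceil\log_2(2N)\rceil$ and $h=\delta/(4k)$. Start with $Y=X$ and go through the points $p\in Z$ in turn. If $Y\cap B_\psi(p,\delta/4)$ has mass less than $1/(2N)$, skip $p$. Otherwise, the mass cannot more than double $k$ times in a row, so there is $j\in\{0,\dots,k-1\}$ with
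\[
\nu\big(Y\cap B_\psi(p,\delta/4+(j+1)h)\big)\leq2\,\nu\big(Y\cap B_\psi(p,\delta/4+jh)\big).
\]
Call the set on the right a cluster, and delete the set on the left from $Y$.

At the end, each point of the support which remains in $Y$ is within $d_\psi$-distance $\delta/4$ of a skipped point. Thus $\nu(Y)\leq1/2$, and the clusters have total mass at least $1/4$. Each has mass less than $1/12$, and they are at mutual $d_\psi$-distance at least $h$. Splitting them into two groups proves the claim.
\end{proof}

The following example shows that the restriction on the dimension is necessary. Compare \cite{HMT}.

\begin{example}\label{ex:four}
Write the metric of $\Hy^2\times\Hy^2$ as $dr^2+e^{2r}dx^2+ds^2+e^{2s}dy^2$. For $T\geq2$, put $t=r+s-T$ and consider the box $\Omega=\{0<r<T,\ 0<x,y,t<1\}$. Its metric is uniformly quasi-isometric to
\[
dr^2+e^{2r}dx^2+e^{2(T-r)}dy^2+dt^2,
\]
whose volume density is the constant $e^T$. Let $\E=e^{-T}\int_\Omega|\nabla u|^2$, and let $\|\cdot\|$ be the norm of $L^2((0,1)^3)$. Then $\|u(r)-u(r')\|^2\leq CT\E$ for all $r,r'$. Apply the Poincar\'e inequality in $(x,t)$ for $r<1$, and in $(y,t)$ for $r>T-1$. As in the proof of \eqref{eq:slices}, we get $\|u(r)\|^2\leq CT\E$ for all $r$, after subtracting a constant from $u$. Hence $\mu_1(\Omega)\geq1/(CT^2)$, while $|\Omega|$ is comparable to $Te^T$. The product with a unit cube gives examples in every dimension $m>4$.
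\end{example}

\section{Cartan--Hadamard surfaces}\label{sec:surface}

Let $X$ be a Cartan--Hadamard surface with $K\leq\kappa\leq0$. By uniformization, $X$ is the plane or the unit disc with a metric $e^{2\varphi}|dw|^2$, where $\varphi$ is smooth and subharmonic.

\subsection{Conformal discs with constant boundary speed}
The boundary value problem in the next lemma is due to Beurling \cite{Be}. See also \cite{BKRW}. We include a proof because we need a continuous family of convex solutions.

\begin{lemma}\label{lem:discs}
Let $R>0$. There are smooth holomorphic embeddings $f_p:\overline\D\to X$, depending continuously on $p\in X$ in the $C^1$ topology, such that
\[
f_p(0)=p,\qquad f_p'(0)>0,\qquad e^{\varphi\circ f_p}|f_p'|=R\quad\text{on }\partial\D.
\]
The image $D_p=f_p(\overline\D)$ is convex, and its boundary has geodesic curvature at least $1/R$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$. Let $\mathcal S$ be the set of triples $(p,R,f)$, where $f\in C^{1,\alpha}(\overline\D,X)$ is holomorphic, $f'$ has no zeros in $\overline\D$, $f(0)=p$, $f'(0)>0$, and
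\begin{equation}\label{eq:beurling}
u:=\log|f'|+\varphi\circ f=\log R\qquad\text{on }\partial\D.
\end{equation}
We show that the projection $\mathcal S\to X\times(0,\infty)$ is a covering.

\emph{The projection is proper.} The function $u$ is subharmonic, so $u\leq\log R$ and $f$ is $R$-Lipschitz as a map into $X$. For $(p,R)$ in a compact set, the maps $f$ thus take values in a fixed compact set and are uniformly Lipschitz. Equation \eqref{eq:beurling} and the H\"older estimates for conjugate functions then bound $\log f'$ in $C^\alpha(\overline\D)$. Iterating, we bound it in every $C^k(\overline\D)$. In particular $f$ is smooth, and $\partial_nu\geq0$ on $\partial\D$.

\emph{The projection is a local homeomorphism.} A variation of $f$ which preserves the normalization at $0$ has the form $\dot f=zf'h$, with $h$ holomorphic and $h(0)$ real. It is determined by $H=\re h$, which is an arbitrary harmonic function in $C^{1,\alpha}(\overline\D)$. The corresponding variation of $u$ is
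\[
\dot u=\re\big(zh'+(1+2z\,\partial_zu)h\big).
\]
Since $u$ is constant on $\partial\D$, we have $2z\,\partial_zu=\partial_nu$ there. The linearization of \eqref{eq:beurling} is therefore
\[
H\mapsto\partial_nH+(1+\partial_nu)H.
\]
This is a Robin operator with positive coefficient, so it is an isomorphism onto $C^\alpha(\partial\D)$, and the implicit function theorem applies.

\emph{The set $\mathcal S$ is not empty.} With $f=p+RF$, equation \eqref{eq:beurling} becomes $\log|F'|+\varphi(p+RF)=0$. For $R=0$ it is solved by $F=e^{-\varphi(p)}z$, with invertible linearization $H\mapsto\partial_nH+H$. It therefore has solutions for small $R>0$.

The projection is thus a covering of a simply connected space, and any continuous section defines the maps $f_p$. In the metric $f_p^*g$, the unit circle has geodesic curvature $(1+\partial_nu)/R\geq1/R$. Any two distinct points of $\overline\D$ are consequently joined by a geodesic of this metric. Its image is a geodesic of $X$, so it has distinct endpoints and is the only geodesic between them. Hence $f_p$ is injective and $D_p$ is convex.
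\end{proof}

\subsection{Comparison with the model disc}
Write the metric of the model disc $\Omega^*$ as $g_\kappa=dr^2+s(r)^2d\theta^2$, $0\leq r\leq r_0$, where $s''=-\kappa s$, $s(0)=0$ and $s'(0)=1$. Put
\[
c=s',\qquad R=s(r_0),\qquad\mu=\mu_1(\Omega^*),\qquad q_0=R^{-2}-\mu.
\]
Note that $c^2+\kappa s^2=1$. As recalled in \cite{AB,Ch}, the eigenvalue $\mu$ has the complex eigenfunction $G(r)e^{i\theta}$, where $G>0$ on $(0,r_0]$ and
\begin{equation}\label{eq:G}
(sG')'=(s^{-2}-\mu)sG,\qquad G(0)=0,\qquad G(r_0)=1,\qquad G'(r_0)=0.
\end{equation}

\begin{lemma}\label{lem:profile}
The function $G$ is strictly increasing, $G/s\geq1/R$, and
\begin{equation}\label{eq:pohozaev}
\int_0^{r_0}(\mu G^2+q_0)\,c\,s\,dr=0.
\end{equation}
\end{lemma}

\begin{proof}
The function $sG'$ vanishes at both ends. Its derivative has the sign of the strictly decreasing function $s^{-2}-\mu$. Hence $G'>0$ on $(0,r_0)$. From \eqref{eq:G} we also compute
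\[
\big(s^3(G/s)'\big)'=(2\kappa-\mu)s^2G<0,\qquad\big(s^2G'^2-G^2+\mu s^2G^2\big)'=2\mu\,c\,s\,G^2.
\]
The first identity shows that $G/s$ decreases to $1/R$. The second gives
\[
\int_0^{r_0}2\mu\,c\,s\,G^2\,dr=\mu R^2-1=-q_0\int_0^{r_0}2\,c\,s\,dr.\qedhere
\]
\end{proof}

Apply Lemma \ref{lem:discs} with this value of $R$, and identify $\overline\D$ with $\overline{\Omega^*}$ by the conformal map which preserves the centre and the angle $\theta$. Then $f_p^*g=v\,g_\kappa$, where $v=v_p$ is positive and $v=1$ on $\partial\Omega^*$.

\begin{lemma}\label{lem:factor}
We have $v\leq1$ and
\[
\int_{\Omega^*}(\mu G^2+q_0)(1-v)\leq0.
\]
Equality holds only if $v\equiv1$.
\end{lemma}

\begin{proof}
For the Laplacian of $g_\kappa$, the curvature equation gives
\[
\Delta\log v=2\kappa-2Kv\geq2\kappa(1-v).
\]
Thus $\log v$ is subharmonic where it is positive, and the maximum principle gives $v\leq1$. Since $\kappa\leq0$, it follows that
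\[
\Delta v\geq v\,\Delta\log v\geq2\kappa v(1-v)\geq2\kappa(1-v).
\]
Let $\zeta(r)$ be the mean of $1-v$ on the circle of radius $r$. Then $(s\zeta')'\leq-2\kappa s\zeta$, whereas $(sc')'=-2\kappa sc$. Hence $\big(sc^2(\zeta/c)'\big)'\leq0$, and $\zeta/c$ is nonincreasing.

By Lemma \ref{lem:profile}, the function $\mu G^2+q_0$ is strictly increasing and vanishes at some $r_1\in(0,r_0)$. Using \eqref{eq:pohozaev}, we can write the integral in the statement as
\[
2\pi\int_0^{r_0}(\mu G^2+q_0)\Big(\frac{\zeta(r)}{c(r)}-\frac{\zeta(r_1)}{c(r_1)}\Big)c\,s\,dr.
\]
The integrand is nonpositive. If it vanishes identically, then $\zeta/c$ is constant. Since $\zeta(r_0)=0$ and $v\leq1$, this gives $v\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
\textbf{The Neumann problem.}
Let $\pi_p:X\to D_p$ be the nearest point projection, and define the Lipschitz function
\[
U_p=(Ge^{i\theta})\circ f_p^{-1}\circ\pi_p:X\to\C.
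\]
It is jointly continuous in $p$ and the point of evaluation, and it vanishes only at $p$. In the interior of $D_p$, Lemmas \ref{lem:profile} and \ref{lem:factor} give
\begin{equation}\label{eq:inside}
|U_p|<1,\qquad|\nabla U_p|^2=\frac{G'^2+G^2/s^2}{v}\geq\frac1{R^2}.
\end{equation}
Outside $D_p$, we use Fermi coordinates along $\partial D_p$. The metric is $dt^2+J^2d\theta^2$, where $t=d(\cdot,D_p)$. At $t=0$ we have $J=R$ and $\partial_tJ\geq1$. Moreover $\partial_t^2J=-KJ\geq0$. Since $U_p=e^{i\theta}$ in these coordinates,
\begin{equation}\label{eq:outside}
|U_p|=1,\qquad|\nabla U_p|=\frac1J\leq\frac1{R+t}.
\end{equation}

We first choose $p$ so that $\int_\Omega U_p=0$. Fix $x_0\in\Omega$. For $p$ close to $x_0$, the number $U_p(x_0)$ is a positive multiple of
\[
f_p^{-1}(x_0)=(1+o(1))\frac{x_0-p}{f_p'(0)}.
\]
The map $p\mapsto U_p(x_0)$ therefore has nonzero winding number along small geodesic circles centred at $x_0$, and hence along all of them. The sets $D_p$ satisfy $D_p\subset\overline{B(p,R)}$. On a sufficiently large circle, \eqref{eq:outside} thus gives
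\[
|U_p(x)-U_p(x_0)|<1=|U_p(x_0)|\qquad\text{for all }x\in\Omega.
\]
So $p\mapsto\int_\Omega U_p$ also has nonzero winding number along that circle, and it vanishes at some point $p$ inside.

For this $p$, set $q=|\nabla U_p|^2-\mu|U_p|^2$. By \eqref{eq:inside} and \eqref{eq:outside}, we have $q>q_0$ in the interior of $D_p$ and $q<q_0$ outside $D_p$. Conformal invariance of the energy gives $\int_{D_p}|\nabla U_p|^2=\mu\int_{\Omega^*}G^2$. As $|\Omega|=|\Omega^*|$, we conclude from Lemma \ref{lem:factor} that
\begin{align*}
\int_\Omega q&\leq\int_{D_p}(q-q_0)+q_0|\Omega^*|\\
&=\mu\int_{\Omega^*}G^2-\int_{\Omega^*}(\mu G^2+q_0)v+q_0|\Omega^*|
=\int_{\Omega^*}(\mu G^2+q_0)(1-v)\leq0.
\end{align*}
The real and imaginary parts of $U_p$ have mean zero on $\Omega$, so \eqref{eq:var} gives $\mu_1(\Omega)\leq\mu$. If equality holds, then both inequalities in the last display are equalities. The first forces $\overline\Omega=D_p$, and the second forces $v\equiv1$. Thus $f_p$ is an isometry from $\Omega^*$ to $\Omega$.

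\textbf{The Steklov problem.}
Let $\widehat\Omega$ be the simply connected domain obtained by filling the holes of $\Omega$. Let $\Phi:\widehat\Omega\to\D$ be a conformal diffeomorphism. By Hersch's centre of mass argument \cite{He}, we may compose it with an automorphism of $\D$ so that $\int_{\partial\Omega}\Phi=0$. Since $|\Phi|=1$ on $\partial\widehat\Omega\subset\partial\Omega$,
\[
\sigma_1(\Omega)|\partial\widehat\Omega|\leq\sigma_1(\Omega)\int_{\partial\Omega}|\Phi|^2\leq\int_\Omega|\nabla\Phi|^2\leq2\pi.
\]
The Bol--Fiala inequality \cite{Os} states that $|\partial\widehat\Omega|^2\geq4\pi|\widehat\Omega|-\kappa|\widehat\Omega|^2$, with equality only for a geodesic disc of constant curvature $\kappa$. Since $|\widehat\Omega|\geq|\Omega|$, it implies $|\partial\widehat\Omega|\geq|\partial\Omega^*|=2\pi R$. Hence $\sigma_1(\Omega)\leq1/R=\sigma_1(\Omega^*)$. Equality forces $\widehat\Omega=\Omega$, and this domain is then isometric to $\Omega^*$.
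\end{proof}

\end{document}
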